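\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\jn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Stability and semi-classical limit in the multi-dimensional quantum hydrodynamic model at large applied voltage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} {\small We study potential flows of the quantum hydrodynamic model for semiconductors in a smooth bounded domain of dimension at most three, with ohmic contacts and an arbitrary smooth positive doping profile. No symmetry is assumed, and the applied voltage need not be small. We find an explicit Mach number $M_*=(1+(2\omega_p\tau)^{-2})^{-1/2}$, where $\tau$ is the relaxation time and $\omega_p$ is a lower bound for the plasma frequency. As the voltage is raised, the classical stationary solution continues from equilibrium until its Mach number reaches $M_*$. All along this branch it is unique below $M_*$ and exponentially stable. It is also the limit of quantum stationary solutions, which carry a boundary layer of amplitude one and are exponentially stable uniformly in the scaled Planck constant $\e$. For prepared data the semi-classical limit holds uniformly in time, at the optimal rate $\e^{1/2}$. The stability and limit theorems hold more generally for every spectrally stable subsonic flow.}

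\section{Introduction}

Electron transport in small semiconductor devices is often described by the quantum hydrodynamic (QHD) equations \cite{G94}. For a barotropic electron gas they read
\begin{equation}\label{qhd}
\begin{cases}
n_t+\dv(nu)=0,\\
(nu)_t+\dv(nu\otimes u)+\nabla p(n)-\e^2n\nabla\dfrac{\Delta\sqrt n}{\sqrt n}=n\nabla\phi-\dfrac{nu}{\tau},\\
\lambda^2\Delta\phi=n-D(x).
\end{cases}
\end{equation}
The unknowns are the density $n$, the velocity $u$ and the electrostatic potential $\phi$. The constants $\e,\tau,\lambda$ are the scaled Planck constant, relaxation time and Debye length, and $D$ is the doping profile. We take $p(n)=\theta n^\gamma$ with $\theta>0$ and $1\le\gamma\le3$. The sound speed $c(n)=\sqrt{p'(n)}$ is then nondecreasing and concave. The enthalpy is $h(n)=\theta\ln n$ if $\gamma=1$ and $h(n)=c(n)^2/(\gamma-1)$ otherwise, so that $nh'=c^2$.

Two basic questions are whether a current-carrying stationary state is stable, and whether the classical model $\e=0$ describes it for all time. In one dimension, with non-flat doping and small voltage, they were answered by Nishibata and Suzuki \cite{NS08} for the isothermal model and by Hu and Zhang \cite{HZ} for the model with an energy equation. The latter paper is our starting point. It obtains a time-uniform convergence rate $\e^{\beta}$ with some $\beta\in(0,1/4]$.

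In several dimensions, stationary potential flows with small data were constructed by Degond and Markowich \cite{DM} for $\e=0$ and by J\"ungel \cite{J98} for $\e>0$. Bae, Duan and Xie \cite{BDX,BDX26} proved structural stability and global uniqueness of subsonic nozzle flows for the stationary classical system without relaxation. Dynamical stability of classical equilibria is known for insulating boundaries \cite{GS,FHMZ}. Mei, Wu and Zhang \cite{MWZ} point out that the three-dimensional problem with contacts has long been open, and they solve the radial case. For the quantum model, decay to equilibrium on the torus is proved in \cite{LM,Z26}.

The semi-classical limit near a boundary has mostly been studied without relaxation and on finite time intervals. Chiron and Rousset \cite{CR} treated the Neumann problem for the Schr\"odinger equation, where the boundary layer is weak. Gui and Zhang \cite{GZ} treated the Dirichlet problem in a half-space for small data. See \cite{AV,AC} for the Euler--Korteweg system.

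A working device has three features which, as far as we know, no earlier stability theorem covers together, even for $\e=0$.
\begin{itemize}
\item[(1)] It is multi-dimensional, has no symmetry, and exchanges current through contacts.
\item[(2)] Its doping profile varies strongly.
\item[(3)] It operates at a voltage that is not a small perturbation of zero.
\end{itemize}

We treat (1)--(3) for potential flows $u=\nabla S$. Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded domain with smooth boundary $\Gamma$. Then \eqref{qhd} becomes
\begin{equation}\label{sys}
\begin{cases}
n_t+\dv(n\nabla S)=0,\\
S_t+\frac12|\nabla S|^2+h(n)-\e^2\dfrac{\Delta\sqrt n}{\sqrt n}=\phi-\dfrac S\tau,\\
\lambda^2\Delta\phi=n-D,
\end{cases}
\end{equation}
and we impose the ohmic contact conditions of \cite{J98},
\begin{subequations}\label{bc}
\begin{gather}
n=n_b\quad\text{on }\Gamma,\label{bca}\\
S=\tau V,\qquad \phi=h(n_b)+V\quad\text{on }\Gamma.\label{bcb}
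\end{gather}
\end{subequations}
Here $D\in C^\infty(\overline\Omega)$ and $n_b\in C^\infty(\Gamma)$ are positive, and $V\in C^\infty(\Gamma)$ is the applied voltage. For instance, $V$ may take a different constant value on each component of $\Gamma$.

The \emph{limit problem} is \eqref{sys} with $\e=0$, together with \eqref{bcb} alone. Let $(\bar n,\bar S,\bar\phi)$ be a stationary solution of it, always understood to be smooth on $\overline\Omega$ with $\bar n>0$. Put $\bar u=\nabla\bar S$. Then
\begin{equation}\label{bern}
h(\bar n)+\tfrac12|\bar u|^2=h(n_b)\quad\text{on }\Gamma,
\end{equation}
so \eqref{bca} is lost in the limit wherever $\bar u\ne0$. The Mach number of the solution is $M=\max_{\overline\Omega}|\bar u|/c(\bar n)$. Let $G=(-\lambda^2\Delta)^{-1}$ with zero Dirichlet data. We call $z\in\mathbb C$ an \emph{eigenvalue} if
\begin{equation}\label{eig}
z\rho+\dv(\bar n\nabla s+\rho\bar u)=0,\qquad (z+\tau^{-1})s+\bar u\cdot\nabla s+h'(\bar n)\rho+G\rho=0
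\end{equation}
has a nonzero solution $(\rho,s)\in L^2\times H^1_0$. We shall use the condition
\[
\textbf{(H)}\qquad M<1,\ \text{and there is no eigenvalue with }\re z\ge0,
\]
and the number $\kappa_0=\min\{1/(2\tau),\ \inf(-\re z)\}$, where the infimum runs over all eigenvalues. Finally, set
\begin{equation}\label{Mstar}
n_*=\min\big\{\min D,\ e^{-1/2}\min n_b\big\},\qquad M_*=\Big(1+\frac{\lambda^2}{4\tau^2n_*}\Big)^{-1/2}.
\end{equation}

\begin{theorem}[The limit stationary solution]\label{thm1}
\emph{(i)} For each $V$ the limit problem has at most one stationary solution with $M<M_*$. This solution satisfies $\bar n\ge n_*$ and \emph{(H)}. If $M^2+\lambda^2/(4\tau^2n_*)<1$, then $\kappa_0=1/(2\tau)$.

\emph{(ii)} Let $V=aV_0$ with $V_0$ nonconstant. There is $a_*\in(0,\infty)$ such that this solution exists for all $a\in[0,a_*)$, and $M\to M_*$ as $a\uparrow a_*$.
\end{theorem}

The threshold $M_*$ does not involve the domain, the voltage or the derivatives of $D$. In terms of the plasma frequency $\omega_p=\sqrt{n_*}/\lambda$, it exceeds $0.99$ as soon as $\omega_p\tau\ge4$. The remaining theorems assume only (H), so they apply to every stationary solution with $M<M_*$.

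We need some notation. Let $r=\operatorname{dist}(x,\Gamma)$. In a collar $\{r\le2r_0\}$ we use the coordinates $(y,r)$, where $y\in\Gamma$ is the nearest boundary point, and we put $N=\nabla r$. Fix $\chi\in C_c^\infty([0,2r_0))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,r_0]$. Let $Z_1,\dots,Z_q$ generate the smooth vector fields on $\overline\Omega$ that are tangent to $\Gamma$, and let $Z^\alpha$ denote a product of $|\alpha|$ of them. With $\|\cdot\|$ the $L^2$ norm, define
\[
\|f\|_m=\sum_{|\alpha|\le m}\|Z^\alpha f\|,\qquad |f|_m=\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^\infty},\qquad [f]_m=\|f\|_m+|f|_{m-3}.
\]
The last term is absent when $m<3$. For $U=(\rho,s)$ put
\[
\Lambda_\e U=(\rho,\e\nabla\rho,\nabla s).
\]
The energy spaces $\cH_\e=H_0^1\times H^1_0$ for $\e>0$ and $\cH_0=L^2\times H^1_0$ carry the norm $\|\Lambda_\e U\|$. Constants $C$, $c_0$ may depend on the data and on the limit stationary solution. They never depend on $\e$ or $t$.

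\begin{theorem}[The quantum stationary solution]\label{thm2}
Assume \emph{(H)}. There are $\e_0,\delta_0,C>0$ such that for $0<\e\le\e_0$ the problem \eqref{sys}--\eqref{bc} has a smooth subsonic stationary solution $(\tilde n^\e,\tilde S^\e,\tilde\phi^\e)$ with $\tilde n^\e\ge1/C$ and $|\Lambda_\e(\tilde n^\e,\tilde S^\e)|_3\le C$. No other stationary solution satisfies $|\Lambda_\e(n-\tilde n^\e,S-\tilde S^\e)|_0\le\delta_0$.
\end{theorem}

Set $(\tilde n^0,\tilde S^0)=(\bar n,\bar S)$, and write time-dependent solutions as $(n^\e,S^\e)=(\tilde n^\e,\tilde S^\e)+U^\e$. We drop the superscript on $U$ when $\e$ is fixed. The equations express $U_k=\partial_t^kU(0)$ in terms of the initial perturbation $U_0$; see \eqref{jet}. We call $U_0$ \emph{compatible} if $U_0,\dots,U_6\in\cH_\e$, and we measure it by
\[
I_\e(U_0)=\sum_{k=0}^6[\Lambda_\e U_k]_{6-k}.
\]
In particular, $I_\e$ controls the perturbations of density and velocity in $L^\infty$.

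\begin{theorem}[Stability, uniformly in $\e$]\label{thm3}
Assume \emph{(H)}. Then $\kappa_0>0$. For each $\kappa\in(0,\kappa_0)$ there are $\e_1,\delta_1,C>0$ such that the following holds for all $\e\in[0,\e_1]$.

\emph{(i)} Every compatible $U_0$ with $I_\e(U_0)\le\delta_1$ gives a unique global solution, with
\[
U\in\bigcap_{k=0}^6C^k([0,\infty);H^{7-k})\ \ (\e>0),\qquad \Lambda_0U\in\bigcap_{k=0}^6W^{k,\infty}(0,\infty;H^{6-k})\ \ (\e=0),
\]
and
\begin{equation}\label{decay}
I_\e(U(t))\le CI_\e(U_0)\,e^{-\kappa t},\qquad t\ge0.
\end{equation}

\emph{(ii)} On this set of data the map $U_0\mapsto U_6$ is injective, and its image contains the ball of radius $\delta_1/C$ about $0$ in $\cH_\e$. For $\e=0$, $I_0(U_0)$ is equivalent there to $\sum_k\|\Lambda_0U_k\|_{H^{6-k}}$.
\end{theorem}

Part (ii) shows that the set of admissible data does not shrink as $\e\to0$.

To describe the limit, let $j(y)=\bar n\bar u\cdot N$ be the normal current on $\Gamma$. The layer profile $\nu(y,\zeta)$, constructed in Subsection \ref{ss23}, solves
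\begin{equation}\label{layer}
\frac{\partial_\zeta^2\sqrt\nu}{\sqrt\nu}=\frac{j^2}{2\nu^2}+h(\nu)-\frac{j^2}{2\bar n(y)^2}-h(\bar n(y)),\qquad \nu(y,0)=n_b(y),\quad\nu(y,\infty)=\bar n(y).
\end{equation}

\begin{theorem}[Semi-classical limit of the stationary solutions]\label{thm4}
Assume \emph{(H)}. With $\nu=\nu(y,r/\e)$ we have, uniformly in $\Omega$,
\[
\big|\tilde n^\e-\bar n-\chi(r)(\nu-\bar n(y))\big|+\Big|\nabla\tilde S^\e-\bar u-\chi(r)\Big(\frac j\nu-\frac j{\bar n(y)}\Big)N\Big|\le C\e.
\]
In particular $\|\tilde n^\e-\bar n\|+\|\tilde S^\e-\bar S\|_{H^1}+\|\tilde\phi^\e-\bar\phi\|_{H^2}\le C\e^{1/2}$.
\end{theorem}

\begin{theorem}[Semi-classical limit of the global solutions]\label{thm5}
Assume \emph{(H)} and let $\kappa\in(0,\kappa_0)$. There are $\e_2,\delta_2,C>0$ such that the following holds for $0<\e\le\e_2$.

\emph{(i)} If $U_0^\e$ and $U_0^0$ are compatible and $I_\e(U^\e_0),I_0(U_0^0)\le\delta_2$, then
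\begin{equation}\label{err}
\|\Lambda_\e U^\e(t)-\Lambda_0U^0(t)\|\le Ce^{-\kappa t}\big(\e^{1/2}+\|\Lambda_\e U^\e_0-\Lambda_0U^0_0\|\big).
\end{equation}

\emph{(ii)} For every compatible $U^0_0$ with $\|\Lambda_0U_0^0\|_{H^8}\le\delta_2/C$ there is a compatible $U_0^\e$ with $I_\e(U_0^\e)\le\delta_2$ and $\|\Lambda_\e U^\e_0-\Lambda_0U^0_0\|\le C\e^{1/2}$. For any such data,
\begin{equation}\label{rate}
\sup_{t\ge0}\big(\|(n^\e-n^0)(t)\|+\|(S^\e-S^0)(t)\|_{H^1}+\|(\phi^\e-\phi^0)(t)\|_{H^2}\big)\le C\e^{1/2}.
\end{equation}

\emph{(iii)} If $V$ is nonconstant, the solutions in \emph{(i)} satisfy $\|(n^\e-n^0)(t)\|\ge\e^{1/2}/C$ for every $t\ge0$.
\end{theorem}

These results do not contain those of \cite{HZ}. We have no energy equation, and our doping is smooth. We also prescribe $S$ on $\Gamma$, whereas \cite{NS08,HZ} set the Bohm potential to zero there and obtain a limit problem with prescribed density. Vorticity and junctions between contacts and insulating walls are not treated. We do not know whether $M_*$ can be replaced by $1$.

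We now describe the main ideas. The eigenvalue problem reduces to a scalar quadratic equation. Pressure and electrostatic repulsion together make its constant term positive when $M<M_*$. Without relaxation this positivity corresponds to the structure used in \cite{BDX}.

Next, \eqref{sys} is a damped Hamiltonian system whose energy density is a function of $\Lambda_\e(n,S)$ that does not contain $\e$. Its Hessian is positive exactly at subsonic states, and the layer is subsonic whatever its amplitude. After multiplication by $e^{t/2\tau}$ the linearized system is Hamiltonian. This gives decay modulo a compact term, and (H) removes that term. The layer is never differentiated across the boundary, which is why no smallness is needed.

Finally, we estimate only the sixth time derivative and recover all other derivatives from the stationary operator. Trading space derivatives for time derivatives is a classical device \cite{DH}, also used in \cite{NS08,HZ}. Conormal norms are standard in boundary layer theory \cite{Gu}. For the Gross--Pitaevskii equation, the analogue of \eqref{layer} and the loss of \eqref{bca} appear in \cite{GZ}.

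Section \ref{s2} constructs the stationary solutions, Section \ref{s3} proves their stability, and Section \ref{s4} treats the semi-classical limit. The Appendix proves the uniform estimates for the linear stationary problem.

\section{Existence and uniqueness of the stationary solution}\label{s2}

\subsection{The limit problem}

\begin{lemma}\label{spec}
Let $n,k,u$ be bounded and measurable, with $n\ge n_*$, $\inf k>0$ and $|u|^2\le M^2nk$, where $0<M<M_*$. Suppose that $(\rho,s)\in L^2\times H_0^1$ is a nonzero complex solution of
\begin{equation}\label{eig2}
z\rho+\dv(n\nabla s+\rho u)=0,\qquad(z+\tau^{-1})s+u\cdot\nabla s+(k+G)\rho=0.
\end{equation}
Then $\re z<0$. If $M^2+\lambda^2/(4\tau^2n_*)<1$, then $\re z=-1/(2\tau)$.
\end{lemma}

\begin{proof}
The operator $K=k+G$ is self-adjoint and positive definite on $L^2$. Hence $s\ne0$. Write $(f_1,f_2)_K=\langle K^{-1}f_1,f_2\rangle$ and $|f|_K^2=(f,f)_K$. We have $|f|^2_K=\sup_\varrho\{2\re\langle f,\varrho\rangle-\langle K\varrho,\varrho\rangle\}$ and $\langle G\varrho,\varrho\rangle=\lambda^2\|\nabla G\varrho\|^2$. Splitting the supremum gives
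\begin{equation}\label{split}
|f_1+f_2|_K^2\le\int\frac{|f_1|^2}k+\lambda^2\|\nabla f_2\|^2,\qquad f_1\in L^2,\ f_2\in H_0^1.
\end{equation}

Put $f=u\cdot\nabla s$, $Q=\int n|\nabla s|^2$, $m=|s|_K^2$ and $(f,s)_K=\alpha+i\beta$. The first equation in \eqref{eig2} gives $z\langle\rho,s\rangle=Q+\langle\rho,f\rangle$. Inserting $\rho=-K^{-1}((z+\tau^{-1})s+f)$, we find
\[
mz(z+\tau^{-1})+i\beta(2z+\tau^{-1})+Q_0=0,\qquad Q_0=Q-|f|_K^2-\alpha/\tau .
\]
Let $z=z_1+iz_2$ with $z_1\ne-1/(2\tau)$. The imaginary part gives $\beta=-mz_2$. The real part then gives
\begin{equation}\label{quad}
m\big(z_1(z_1+\tau^{-1})+z_2^2\big)+Q_0=0.
\end{equation}
For the first claim it therefore suffices to prove $Q_0>0$.

Let $g^2=\lambda^2/(\tau^2n_*)$. For every $\sigma>0$, polarization and \eqref{split} give
\begin{align*}
|f|_K^2+\frac\alpha\tau&=\Big|\Big(\sigma+\frac1{4\sigma}\Big)f+\frac{\sigma s}\tau\Big|_K^2-\Big|\Big(\sigma-\frac1{4\sigma}\Big)f+\frac{\sigma s}\tau\Big|_K^2\\
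&\le\Big(\Big(\sigma+\frac1{4\sigma}\Big)^2M^2+\sigma^2g^2\Big)Q.
\end{align*}
The minimum of the last bracket over $\sigma$ is $\frac12M(M+\sqrt{M^2+g^2})$. It is less than $1$ exactly when $M^2(1+g^2/4)<1$, that is, when $M<M_*$. Thus $Q_0>0$.

Under the stronger hypothesis, \eqref{split} gives
\[
Q_0-\frac m{4\tau^2}=Q-\Big|f+\frac s{2\tau}\Big|_K^2\ge\Big(1-M^2-\frac{g^2}4\Big)Q>0.
\]
This contradicts \eqref{quad}, because $z_1(z_1+\tau^{-1})\ge-1/(4\tau^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We omit the bars.

\emph{Step 1. Every subsonic solution satisfies $n\ge n_*$.} On $\Gamma$, \eqref{bern} gives $n\le n_b$ and
\[
c(n)^2\ln\frac{n_b}n\le\int_n^{n_b}\frac{c(\sigma)^2}\sigma\,d\sigma=\frac{|u|^2}2<\frac{c(n)^2}2.
\]
So $n\ge e^{-1/2}n_b$ there. In $\Omega$ we have $\dv u=-u\cdot\nabla h(n)/c^2$. Apply $\Delta$ to the second equation of \eqref{sys}. At an interior minimum of $n$ this yields
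\[
\lambda^{-2}(n-D)=|\nabla u|^2+(I-c^{-2}u\otimes u):\nabla^2h(n)\ge0.
\]
Hence $n\ge n_*$. Lemma \ref{spec} with $k=h'(n)$ now gives the spectral statements in (i).

\emph{Step 2. Uniqueness.} Let $(n_0,S_0)$ and $(n_1,S_1)$ be two solutions with Mach numbers at most $M<M_*$. Put $n_\sigma=(1-\sigma)n_0+\sigma n_1$. Their difference solves \eqref{eig2} with $z=0$ and
\[
n=n_{1/2},\qquad u=\tfrac12\nabla(S_0+S_1),\qquad k=\int_0^1h'(n_\sigma)\,d\sigma.
\]
Concavity of $c$ and the Cauchy--Schwarz inequality give $|u|\le M\int_0^1c(n_\sigma)d\sigma\le M\sqrt{nk}$. By Lemma \ref{spec} the difference vanishes.

\emph{Step 3. A priori bounds.} Consider a subsonic solution with $V=aV_0$, $a\ge0$. The maximum principle gives $|S|\le Ca$. It also gives $\phi\le C(1+a)$, since $\lambda^2\Delta\phi\ge-D$. Hence $h(n)\le C(1+a)$ and $|\nabla S|^2\le c(n)^2\le C(1+a)$. On the other hand $\max|\nabla S|\ge a/C$, because $V_0$ is nonconstant. So $a$, $n$ and $\nabla S$ are bounded, and $\phi$ is bounded in $C^{1,\beta}$ for each $\beta<1$.

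If moreover $M\le M'<1$, then
\[
(I-c^{-2}\nabla S\otimes\nabla S):\nabla^2S=-c^{-2}\nabla S\cdot\nabla(\phi-S/\tau)
\]
is uniformly elliptic with a bounded right side. Through the relation
\begin{equation}\label{nS}
n=h^{-1}\big(\phi-S/\tau-\tfrac12|\nabla S|^2\big),
\end{equation}
its coefficients are functions of $(x,\nabla S)$. After the usual cut-off away from the graph of $\nabla S$, they are elliptic and bounded in $C^1$. The global H\"older estimate for the gradient \cite[Theorem 13.7]{GT} bounds $S$ in $C^{1,\beta}(\overline\Omega)$ for some $\beta>0$. Schauder estimates then bound all derivatives.

\emph{Step 4. Continuation.} For $a=0$ take $S=0$ and solve $\lambda^2\Delta\phi=h^{-1}(\phi)-D$ between constant sub- and supersolutions.

Using \eqref{nS}, regard the stationary problem as an elliptic system for $(S,\phi)\in C^{2,\beta}$. At a solution with $M<M_*$ its linearization has a diagonal elliptic principal part, so it is Fredholm of index zero. Its kernel is trivial by Lemma \ref{spec}. The implicit function theorem therefore continues the solution to nearby values of $a$.

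Let $[0,a_*)$ be the maximal interval of existence with $M<M_*$. Step 3 shows that $a_*<\infty$. Suppose that $M\le M'<M_*$ along a sequence $a\uparrow a_*$. Then Step 3 gives a solution at $a_*$ with $M\le M'$, which can be continued. This contradiction proves $M\to M_*$.
\end{proof}

\subsection{Reformulation of the problem}

From now on (H) is assumed, and we write $\Lambda=\Lambda_\e$ when no confusion can arise. For $Y=(n,\pi,u)\in(0,\infty)\times\mathbb R^d\times\mathbb R^d$ define
\[
W(Y)=\frac{n|u|^2}2+\int_1^nh+\frac{|\pi|^2}{4n},\qquad W'(Y)=\Big(\frac{|u|^2}2+h(n)-\frac{|\pi|^2}{4n^2},\ \frac\pi{2n},\ nu\Big).
\]
The Hessian $W''(Y)$ is the quadratic form
\begin{equation}\label{hess}
(\rho,\varpi,v)\mapsto n|v|^2+2\rho\,u\cdot v+h'(n)\rho^2+\frac1{2n}\Big|\varpi-\frac{\rho\pi}n\Big|^2.
\end{equation}
It is positive definite on the subsonic set $\mathcal O=\{n>0,\ |u|<c(n)\}$.

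For $F=(F^0,F^1,F^2)$ and $U=(\rho,s)$ put
\[
\Lambda^*F=(F^0-\e\dv F^1,\,-\dv F^2),\qquad JU=(s,-\rho),\qquad PU=(G\rho+s/\tau,\,0).
\]
Let $\phi_*$ solve $\lambda^2\Delta\phi_*=-D$ with boundary value $h(n_b)+V$. Then $\phi=\phi_*-Gn$, and \eqref{sys} is the following equation for $X=(n,S)$:
\begin{equation}\label{ham}
JX_t+\Lambda^*W'(\Lambda X)+PX=(\phi_*,0).
\end{equation}
We also write $\cW(Y',Y)=W'(Y'+Y)-W'(Y')$.

We record three properties of the norms. First, apply the embedding $H^1(0,r_0;H^2(\Gamma))\subset L^\infty$ in the collar and $H^2\subset L^\infty$ in the interior. This gives
\begin{equation}\label{sob}
[f]_{m+1}\le C_m(\|f\|_m+\|\nabla f\|_m).
\end{equation}
Second, tangential regularity for the Dirichlet Laplacian gives
\begin{equation}\label{green}
\sum_{i\le2}\|\nabla^iGf\|_m\le C_m\|f\|_m,\qquad\sum_{i\le1}\|\nabla^iG\dv f\|_m\le C_m\|f\|_m.
\end{equation}
Define $\cJ U=(s,0,-\lambda^2\nabla G\rho)$ and $\cP U=(G\rho+s/\tau,0,0)$. For every $\e$ and $U\in\cH_\e$ we then have
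\begin{equation}\label{gain}
J=\Lambda^*\cJ,\qquad P=\Lambda^*\cP,\qquad[\cJ U]_{m+1}+[\cP U]_{m+1}\le C_m\|\Lambda U\|_m.
\end{equation}

Third, call $\mathbf f=(f_0,\dots,f_6)$ a \emph{jet}, and think of $f_k$ as $\partial_t^kf$. Jets are multiplied and composed by the Leibniz and chain rules. A time-independent function $f$ is the jet $(f,0,\dots,0)$. Put $\jn{\mathbf f}=\sum_k[f_k]_{6-k}$. In a product of derivatives in $(\partial_t,Z)$ of total order at most seven, at most one factor has order greater than three. All the other factors are therefore controlled in $L^\infty$. It follows that
\begin{equation}\label{alg}
\jn{\mathbf f\mathbf g}\le C\jn{\mathbf f}\,\jn{\mathbf g},\qquad\jn{W''(Y+\mathbf f)-W''(Y)}\le C\jn{\mathbf f}.
\end{equation}
The second bound holds for small $\jn{\mathbf f}$, provided that $Y=Y(x)$ takes values in a fixed compact subset of $\{n>0\}$ and $|Y|_6\le C$.

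\subsection{The quantum problem}\label{ss23}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
In this proof $f=O(\e)$ means that $|f|_m\le C_m\e$ for every $m$. A prime on a profile denotes $\partial_\zeta$.

\emph{Step 1. The layer.} Fix $y\in\Gamma$. Put $b(\sigma)=j^2/(2\sigma^2)+h(\sigma)$ and $\bar w=\sqrt{\bar n(y)}$. The flow is subsonic and $c$ is nondecreasing, so
\[
\frac{db}{d\sigma}=\frac1\sigma\Big(c(\sigma)^2-\frac{j^2}{\sigma^2}\Big)>0\qquad\text{for }\sigma\ge\bar n(y).
\]
Hence, for $w\ge\bar w$,
\[
2\int_{\bar w}^w\sigma\big(b(\sigma^2)-b(\bar w^2)\big)d\sigma=(w-\bar w)^2k(y,w)^2
\]
with $k$ smooth and positive. By \eqref{bern} we have $\sqrt{n_b}\ge\bar w$. Solve $w'=-k(y,w)(w-\bar w)$ with $w(0)=\sqrt{n_b(y)}$. Then $\nu=w^2$ solves \eqref{layer} and $\bar n(y)\le\nu\le n_b(y)$. The function $\nu-\bar n(y)$ and all its derivatives in $(y,\zeta)$ decay exponentially in $\zeta$.

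Let $u_T(y)$ be the tangential part of $\bar u(y)$, and set
\[
\bar Y=(\bar n,0,\bar u),\qquad Y^b(y,\zeta)=\big(\nu,\ \nu'N,\ u_T+(j/\nu)N\big).
\]
In the layer the density is at least $\bar n(y)$ and the speed is at most $|\bar u(y)|$. So $Y^b$ stays in a compact subset of $\mathcal O$.

\emph{Step 2. An approximate solution.} Define $X^a=(n^a,S^a)$ by
\[
n^a=\bar n+\chi(r)\big(\nu(y,r/\e)-\bar n(y)\big),\qquad S^a=\bar S+\e\chi(r)\int_0^{r/\e}\Big(\frac j\nu-\frac j{\bar n(y)}\Big)d\zeta.
\]
It has the boundary values $(n_b,\tau V)$, and
\begin{equation}\label{Ya}
Y^a:=\Lambda X^a=\bar Y(x)+\chi(r)\big(Y^b(y,r/\e)-\bar Y(y)\big)+O(\e).
\end{equation}
Thus $|Y^a|_m\le C_m$. Moreover $Y^a$ is close to $Y^b$ for $r\le\e^{1/2}$ and close to $\bar Y$ elsewhere. For small $\e$ it therefore stays in a fixed compact subset of $\mathcal O$. We claim that
\begin{equation}\label{res}
\Lambda^*W'(Y^a)+PX^a-(\phi_*,0)=\Lambda^*F^a,\qquad F^a=O(\e).
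\end{equation}

We use the following remark. Let $f$ be a smooth function of $(x,r/\e)$, supported in the collar and decaying exponentially in $r/\e$ with all its derivatives. Write $dx=\vartheta\,dr\,dy$. Then
\begin{equation}\label{divform}
f=\dv(f^\sharp N),\qquad f^\sharp=-\vartheta^{-1}\int_r^{2r_0}f\vartheta\,dr'=O(\e).
\end{equation}

Since $re^{-c_0r/\e}\le C\e$, we have $W'(Y^a)=W'(\bar Y)+\chi E(y,r/\e)+O(\e)$, where
\[
E=W'(Y^b)-W'(\bar Y(y))=\Big(b(\nu)-b(\bar n(y))-\frac{\nu'^2}{4\nu^2},\ \frac{\nu'}{2\nu}N,\ (\nu-\bar n(y))u_T\Big).
\]
The middle component of $W'(\bar Y)$ vanishes, so $\Lambda^*W'(\bar Y)+P(\bar n,\bar S)=(\phi_*,0)$ for every $\e$. Equation \eqref{layer} says that $E^0=(\nu'/2\nu)'$. Hence $\chi E^0-\e\dv(\chi E^1)=O(\e)$. The field $E^2$ is orthogonal to $N$, so $\dv(\chi E^2)$ contains no normal derivative and \eqref{divform} applies to it. Finally $S^a-\bar S=O(\e)$, and $G(n^a-\bar n)=O(\e)$ by \eqref{divform}, \eqref{green} and \eqref{sob}. This proves \eqref{res}.

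\emph{Step 3. The linear problem.} Put $Y^a=\bar Y$ when $\e=0$, and define
\[
A_\e=W''(Y^a),\qquad L_\e U=\Lambda^*(A_\e\Lambda U)+PU.
\]
The matrices $A=A_\e$ are symmetric and uniformly positive definite. They satisfy $|A_\e|_m\le C_m$, and $A_\e\to A_0$ in $L^2$. Equation \eqref{eig} reads $zJU+L_0U=0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{ell}
There is $\e_0>0$ such that for $0\le\e\le\e_0$ and $F\in L^2$ the equation $L_\e U=\Lambda^*F$ has a unique solution $U\in\cH_\e$. It satisfies $[\Lambda U]_m\le C_m[F]_m$ for every $m\ge0$. If $\e=0$, it also satisfies $\|\Lambda_0U\|_{H^m}\le C_m\|F\|_{H^m}$.
\end{lemma}

\emph{Step 4. End of the proof.} The function $X^a+U$ is a stationary solution exactly when
\[
L_\e U=-\Lambda^*\big(F^a+\cW(Y^a,\Lambda U)-A\Lambda U\big).
\]
By \eqref{alg}, the map $Y\mapsto\cW(Y^a,Y)-AY$ has Lipschitz constant at most $C\delta$ on the ball $[Y]_6\le\delta$. Lemma \ref{ell} and the contraction principle give a solution $\tilde X=(\tilde n^\e,\tilde S^\e)$ such that $\tilde Y^\e=\Lambda\tilde X$ satisfies
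\begin{equation}\label{close}
[\tilde Y^\e-Y^a]_6\le C\e.
\end{equation}
The stated bounds follow. The solution is Lipschitz, and hence smooth by elliptic regularity for $\sqrt n$, $S$ and $\phi$.

If $\tilde X+U$ is another stationary solution with $|\Lambda U|_0\le\delta_0$, then $L_\e U=-\Lambda^*\cN(\Lambda U)$, where
\begin{equation}\label{N}
\cN(Y)=\cW(\tilde Y^\e,Y)-AY.
\end{equation}
Lemma \ref{ell} with $m=0$ gives $\|\Lambda U\|\le C(\e+\delta_0)\|\Lambda U\|$. So $U=0$ when $\e_0$ and $\delta_0$ are small.
\end{proof}

\section{Asymptotic stability of the stationary solution}\label{s3}

We decrease $\e_0$ and $\delta_0$ when necessary, and we put $\tilde Y^0=\bar Y$. The perturbation satisfies
\begin{equation}\label{pert}
JU_t+\Lambda^*\cW(\tilde Y^\e,\Lambda U)+PU=0,
\end{equation}
or equivalently $JU_t+L_\e U+\Lambda^*\cN(\Lambda U)=0$. Let $\cN_k(\mathbf Y)$ be the $k$-th entry of the jet $\cN(\mathbf Y)$. A jet $\mathbf U\in\cH_\e^7$ is \emph{compatible} if
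\begin{equation}\label{jet}
JU_{k+1}+L_\e U_k+\Lambda^*\cN_k(\Lambda\mathbf U)=0,\qquad k=0,\dots,5.
\end{equation}
These relations determine $\mathbf U$ from $U_0$. We call $\jn{\Lambda\mathbf U}=I_\e(U_0)$ its \emph{size}.

\subsection{Local existence}

\begin{lemma}\label{loc}
For $0<\e\le\e_0$ there is $T_\e>0$ with the following property. Every compatible $U_0$ with $I_\e(U_0)\le\delta_0$ gives a unique solution $U\in\bigcap_{k\le6}C^k([0,T_\e];H^{7-k}\cap H_0^1)$ of \eqref{pert}. In particular $I_\e(U(t))$ is continuous in $t$.
\end{lemma}

\begin{proof}
In this proof only, bounds may depend on $\e$. With $\ell=\ln n$ the equations read
\[
\tfrac{\e^2}2\Delta\ell=S_t+\partial_nW(\Lambda X)+S/\tau-\phi,\qquad\Delta S=-\ell_t-\nabla\ell\cdot\nabla S.
\]
By the product estimates, the entries of order $k\le5$ in the jets of the right sides are bounded in $L^2$. So $U_0,\dots,U_5$ are bounded in the algebra $\mathcal D=H^2\cap H_0^1$.

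We use the Madelung transform $\psi=\sqrt n\,e^{iS/\hbar}$ with $\hbar=\sqrt2\,\e$. It turns \eqref{sys} into the Schr\"odinger--Langevin equation (compare \cite{Z26})
\[
i\hbar\psi_t=-\e^2\Delta\psi+\big(h(|\psi|^2)-\phi_*+G|\psi|^2+S/\tau\big)\psi .
\]
Near the initial value $\psi_0$, the phase $S=S|_{t=0}+\hbar\arg(\psi/\psi_0)$ is a smooth function of $\psi\in H^2$. By \eqref{bc}, the bracket vanishes on $\Gamma$. Let $\tilde\psi$ be the stationary wave function and $\eta=\psi-\tilde\psi$. Then
\[
\eta_t=\tfrac{i\hbar}2\Delta\eta+\mathcal G(\eta),
\]
where $\mathcal G$ maps a ball of $\mathcal D$ about $\eta(0)$ smoothly into $\mathcal D$. The radius and the bounds are uniform over the data considered. The Dirichlet group $e^{i\hbar t\Delta/2}$ is strongly continuous on $\mathcal D$ and on $H^1_0$. The contraction principle gives a unique solution $\eta\in C([0,T_\e];\mathcal D)$.

The formal derivatives $\partial_t^k\eta(0)$ lie in $\mathcal D$ for $k\le5$ and in $H_0^1$ for $k=6$. A mild solution with a $C^1$ nonlinearity and with initial value in the domain of the generator is $C^1$, and its derivative is a mild solution of the differentiated equation \cite[Theorem 6.1.5]{P}. Apply this five times in $\mathcal D$ and once in $H_0^1$, on which multiplication by $H^2$ functions is bounded. We obtain $\eta\in C^5([0,T_\e];\mathcal D)\cap C^6([0,T_\e];H^1_0)$. Elliptic regularity for $\frac{i\hbar}2\Delta\partial_t^k\eta=\partial_t^{k+1}\eta-\partial_t^k\mathcal G(\eta)$ then gives $\partial_t^k\eta\in C([0,T_\e];H^{7-k})$ by induction. At each stage $(n,S)$ is as regular as $\psi$, because $\nabla S=\hbar\operatorname{Im}(\nabla\psi/\psi)$.
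\end{proof}

\subsection{Basic estimate}

\begin{lemma}\label{lin}
We have $\kappa_0>0$. For each $\kappa\in(0,\kappa_0)$ there are $\delta,C>0$ with the following property. Let $0\le\e\le\delta$, and let $B(t,x)$ be a symmetric matrix with $|B-A_\e|+|B_t|\le\delta$. Let $F\in W^{1,\infty}(0,T;L^2)$. If $U\in C([0,T];\cH_\e)$ solves
\begin{equation}\label{lineq}
JU_t+\Lambda^*(B\Lambda U)+PU=\Lambda^*F,
\end{equation}
then for $0\le t\le T$
\[
e^{\kappa t}\|\Lambda U(t)\|\le C\|\Lambda U(0)\|+C\sup_{t'\le t}e^{\kappa t'}\big(\|F(t')\|+\|F_t(t')\|\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Decay modulo a compact term.} Split the friction term as
\[
(s/\tau,0)=\tfrac1{2\tau}JU+\tfrac1{2\tau}(s,\rho).
\]
Then $U^\sharp=e^{t/2\tau}U$ and $F^\sharp=e^{t/2\tau}F$ satisfy $JU^\sharp_t+\mathcal E(t)U^\sharp=\Lambda^*F^\sharp$. Here $\mathcal E$ is symmetric, and
\[
\langle\mathcal EU,U\rangle=\int\Big(B\Lambda U\cdot\Lambda U+\rho G\rho+\frac{\rho s}\tau\Big)\ge c_0\|\Lambda U\|^2-C\|s\|^2.
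\]
Since $J$ is antisymmetric, testing with $U^\sharp_t$ gives
\[
\frac d{dt}\Big(\langle\mathcal EU^\sharp,U^\sharp\rangle-2\int F^\sharp\cdot\Lambda U^\sharp\Big)=\int B_t\Lambda U^\sharp\cdot\Lambda U^\sharp-2\int F^\sharp_t\cdot\Lambda U^\sharp.
\]
To justify this, mollify in time. By Friedrichs' lemma the commutator with $B$ tends to zero in $H^1_{\rm loc}(0,T;L^2)$, so the identity holds in distributions.

Let $f=\sup(\|F\|+\|F_t\|)$ over the time interval considered. Integration gives
\begin{equation}\label{LY}
\|\Lambda U(t)\|^2\le C_0\Big(e^{-t/\tau}\|\Lambda U(0)\|^2+\|s(t)\|^2+f^2+\int_0^t\big(\delta\|\Lambda U\|^2+f\|\Lambda U\|\big)\Big).
\end{equation}
The equation gives $\|U_t\|_{H^{-1}}\le C(\|\Lambda U\|+f)$. Hence $\frac d{dt}\|s\|^2\le C(\|\Lambda U\|^2+f^2)$. By Gronwall's inequality, for each $T_0$,
\begin{equation}\label{gron}
\sup_{t\le T_0}\|\Lambda U(t)\|\le C(T_0)\big(\|\Lambda U(0)\|+f\big).
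\end{equation}

\emph{Step 2. The limit semigroup.} Consider $JU_t+L_0U=0$. Without the term $s/\tau$, the operator $L_0$ is symmetric and coercive, so it defines an inner product on $\cH_0$. The corresponding generator is skew-symmetric for this product, and it is maximal by the Lax--Milgram theorem. Friction is a bounded perturbation. So the equation generates a strongly continuous semigroup $\mathcal T(t)$ on $\cH_0$.

Let $U_i\rightharpoonup0$ in the unit ball of $\cH_0$. The second component of $\mathcal T(t)U_i$ tends to zero in $L^2$. So \eqref{LY}, with $\delta=f=0$, gives $\limsup\|\Lambda_0\mathcal T(t)U_i\|\le C_0^{1/2}e^{-t/2\tau}$. In a Hilbert space this bounds the distance from $\mathcal T(t)$ to the compact operators. The essential growth bound is therefore at most $-1/(2\tau)$.

By \cite[Corollary IV.2.11]{EN}, the growth bound is the larger of the essential growth bound and the spectral bound. Moreover, the spectrum in each half-plane $\re z\ge\sigma>-1/(2\tau)$ consists of finitely many eigenvalues. Hence (H) implies $\kappa_0>0$. Fixing $\kappa'\in(\kappa,\kappa_0)$, we get $\|\mathcal T(t)U\|\le C'e^{-\kappa't}\|\Lambda_0U\|$.

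\emph{Step 3. Uniformity in $\e$.} Choose $T_0$ such that
\begin{equation}\label{T0}
C_0\big(e^{-T_0/\tau}+C'^2e^{-2\kappa'T_0}\big)<\tfrac14e^{-2\kappa T_0}.
\end{equation}
We claim that for small $\delta$, every solution on $[0,T_0]$ with $f\le\delta\|\Lambda U(0)\|$ satisfies $\|\Lambda U(T_0)\|\le\frac12e^{-\kappa T_0}\|\Lambda U(0)\|$.

If not, there are counterexamples $U_i=(\rho_i,s_i)$ with $\|\Lambda_{\e_i}U_i(0)\|=1$ and $\delta_i,\e_i,f_i\to0$. By \eqref{gron}, $\|\Lambda_{\e_i}U_i(t)\|$ is bounded, and the $U_i$ are uniformly Lipschitz in time with values in $H^{-1}$. Along a subsequence, $U_i(t)\rightharpoonup U(t)$ in $\cH_0$ for every $t$, and $\e_i\nabla\rho_i(t)\rightharpoonup0$. Since $B_i\to A_0$ in $L^2$, the limit is a bounded weak solution of $JU_t+L_0U=0$ with $\|\Lambda_0U(0)\|\le1$.

This limit equals $\mathcal T(t)U(0)$. Indeed, the time integral of the difference is a continuous solution with zero data, so it vanishes by \eqref{gron}. Compactness of $H_0^1\subset L^2$ now gives $\lim\|s_i(T_0)\|\le C'e^{-\kappa'T_0}$. Together with \eqref{LY} and \eqref{T0}, this is a contradiction.

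When $f>\delta\|\Lambda U(0)\|$ we use \eqref{gron} instead. In both cases
\[
\|\Lambda U(T_0)\|\le\tfrac12e^{-\kappa T_0}\|\Lambda U(0)\|+Cf.
\]
Iterate this over consecutive intervals of length $T_0$, and use \eqref{gron} on the last one.
\end{proof}

\subsection{Higher order estimates}

The next lemma shows that the highest time derivative controls all other derivatives. It also constructs the compatible data.

\begin{lemma}\label{jets}
There is $C_1$ such that the following holds for $0\le\e\le\e_0$.

\emph{(a)} Compatible jets $\mathbf U,\mathbf U'$ of size at most $\delta_0$ satisfy $\jn{\Lambda(\mathbf U-\mathbf U')}\le C_1\|\Lambda(U_6-U_6')\|$. In particular $\jn{\Lambda\mathbf U}\le C_1\|\Lambda U_6\|$.

\emph{(b)} Each $w\in\cH_\e$ with $\|\Lambda w\|\le\delta_0/C_1$ is the last entry of a compatible jet of size at most $C_1\|\Lambda w\|$.

\emph{(c)} If $\e=0$, compatible jets of size at most $\delta_0$ satisfy $\sum_k\|\Lambda_0U_k\|_{H^{6-k}}\le C\|\Lambda_0U_6\|$.
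\end{lemma}

\begin{proof}
Given $U_6$ and $F_0,\dots,F_5$, solve the linear system $JU_{k+1}+L_\e U_k=\Lambda^*F_k$ for $k=5,4,\dots,0$ in turn. Lemma \ref{ell} and \eqref{gain} give
\[
[\Lambda U_k]_{6-k}\le C\|\Lambda U_{k+1}\|_{5-k}+C[F_k]_{6-k}.
\]
Therefore
\begin{equation}\label{tri}
\jn{\Lambda\mathbf U}\le C\|\Lambda U_6\|+C\sum_{k\le5}[F_k]_{6-k}.
\end{equation}
By \eqref{alg} and \eqref{close}, we have $\jn{\cN(\mathbf Y)-\cN(\mathbf Y')}\le C(\e+\delta_0)\jn{\mathbf Y-\mathbf Y'}$ on the ball of radius $\delta_0$. Also $\cN(0)=0$. So (a) follows from \eqref{tri} by absorption, and (b) by the contraction principle.

For $\e=0$ the same contraction works in the stronger norm $\sum_k\|f_k\|_{H^{6-k}}$. Indeed \eqref{gain}, \eqref{alg} and Lemma \ref{ell} all hold for the ordinary Sobolev norms. By (a), the two constructions give the same jet when $U_6$ is small. Decreasing $\delta_0$ gives (c).
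\end{proof}

\subsection{Decay estimate}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Part (ii) follows from Lemma \ref{jets}. We prove (i).

\emph{Step 1. The case $\e>0$.} Let $U$ be the local solution. Put $Y_k=\Lambda\partial_t^kU$ and $\mathbb E(t)=\sup_{t'\le t}e^{\kappa t'}I_\e(U(t'))$. Differentiating \eqref{pert} six times shows that $\partial_t^6U$ solves \eqref{lineq} with $B=W''(\tilde Y^\e+Y_0)$. The source $F$ is a linear combination of terms
\begin{equation}\label{faa}
W^{(l+1)}(\tilde Y^\e+Y_0)[Y_{k_1},\dots,Y_{k_l}],\qquad l\ge2,\quad k_i\ge1,
\end{equation}
with $\sum k_i=6$. Each term of $F$ and $F_t$ contains at least two factors $Y_k$. Their orders are at most six, and at most one order exceeds three. Hence
\[
\|F\|+\|F_t\|\le CI_\e(U)^2,\qquad|B-A_\e|+|B_t|\le C\big(\e+I_\e(U)\big).
\]
As long as $\mathbb E(t)$ is below a fixed small constant, Lemmas \ref{lin} and \ref{jets}(a) give
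\[
\mathbb E(t)\le CI_\e(U_0)+C\mathbb E(t)^2.
\]
The function $\mathbb E$ is continuous. So for small $\delta_1$ we have $\mathbb E(t)\le2CI_\e(U_0)\le\delta_0$ throughout the interval of existence. Lemma \ref{loc} then continues the solution for all time, and \eqref{decay} follows.

\emph{Step 2. The case $\e=0$.} Let $\mathbf U$ be a small compatible jet for $\e=0$, with $U_6=(\rho_6,s_6)$. Using the Dirichlet Laplacian, put $w^\e=((1-\e^2\Delta)^{-1}\rho_6,s_6)$. Then $\|\Lambda_\e w^\e\|\le\|\Lambda_0U_6\|$ and $w^\e\to U_6$ in $\cH_0$. By Lemma \ref{jets}(b) and Step 1 there are global solutions $U^\e$ with
\[
\partial_t^6U^\e(0)=w^\e,\qquad I_\e(U^\e(t))\le CI_0(U_0)e^{-\kappa t}.
\]
For $k\le2$, the functions $\Lambda_\e\partial_t^kU^\e$ are bounded, and they are uniformly Lipschitz on compact subsets of $[0,\infty)\times\Omega$. Along a subsequence they converge locally uniformly. Let $U^0$ be the limit of $U^\e$.

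Fix $t$. The jets of $U^\e$ at time $t$ have weak limit points in $\cH_0^7$. Each nonlinear term in \eqref{jet} has at most one factor of order greater than two. Also $\tilde Y^\e\to\bar Y$ boundedly and locally uniformly. So every limit point is a compatible jet for $\e=0$ with first entry $U^0(t)$, and is therefore unique. Its size is at most $CI_0(U_0)e^{-\kappa t}$ by lower semicontinuity.

Passing to the limit in $\partial_t^kU^\e(t)=\partial_t^kU^\e(0)+\int_0^t\partial_t^{k+1}U^\e$ identifies the entries of this jet with the time derivatives of $U^0$. At $t=0$ its last entry is $U_6$, so $U^0(0)=U_0$ by Lemma \ref{jets}(a). Lemma \ref{jets}(c) gives the stated regularity.

For uniqueness, the difference of two solutions satisfies \eqref{lineq} with $F=0$, where $B$ is the average of $W''$ between them. Both $B$ and $B_t$ are continuous. If the solutions agree up to some time, Lemma \ref{lin} applies slightly beyond that time, and they continue to agree.
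\end{proof}

\section{Semi-classical limit}\label{s4}

\subsection{Stationary case}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
The pointwise estimate follows from \eqref{Ya} and \eqref{close}. The same two formulas give
\begin{equation}\label{omega}
|\tilde Y^\e-\bar Y|\le C\omega,\qquad\text{where }\omega=\e+e^{-c_0r/\e},\quad\|\omega\|\le C\e^{1/2}.
\end{equation}
The remaining bounds follow from Poincar\'e's inequality and the identity $\tilde\phi^\e-\bar\phi=-G(\tilde n^\e-\bar n)$.
\end{proof}

\subsection{Non-stationary case}

\begin{proof}[\textbf{Proof of Theorem \ref{thm5}}]
\emph{Step 1. Consistency.} Let $U^0=(\rho,s)$ be the limit solution. Put
\[
\hat U=\big((1-\chi(r/\e))\rho,\ s\big)\in\cH_\e .
\]
The middle component of $\cW(\bar Y,\Lambda_0U^0)$ vanishes. By \eqref{gain}, the limit equation can therefore be written as $\Lambda_\e^*(\cJ U^0_t+\cW(\bar Y,\Lambda_0U^0)+\cP U^0)=0$. Hence
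\begin{gather}
J\hat U_t+\Lambda_\e^*\cW(\tilde Y^\e,\Lambda_\e\hat U)+P\hat U=\Lambda_\e^*\hat F,\label{cons}\\
\hat F=\cJ(\hat U-U^0)_t+\cP(\hat U-U^0)+\cW(\tilde Y^\e,\Lambda_\e\hat U)-\cW(\bar Y,\Lambda_0U^0).\notag
\end{gather}
Suppose that, at a given time, the quantity
\[
b_k=\sum_{i\le k}\|\Lambda_0\partial_t^iU^0\|_{W^{1,\infty}}+\|\partial_t^{k+1}\rho\|_{L^\infty}
\]
is small. Then $|\partial_t^i(\Lambda_\e\hat U-\Lambda_0U^0)|\le Cb_k\omega$ for $i\le k$, and $|\partial_t^{k+1}(\hat U-U^0)|\le Cb_k\omega$. The function $\cW$ is smooth and $\cW(\cdot,0)=0$. So \eqref{omega} gives
\begin{equation}\label{Fk}
\|\partial_t^k\hat F\|\le Cb_k\e^{1/2}.
\end{equation}

\emph{Step 2. Proof of (i).} By \eqref{decay} and Lemma \ref{jets}(c) we have $b_1\le C\delta_2e^{-\kappa t}$. The difference $U^\e-\hat U$ solves \eqref{lineq} with $F=-\hat F$ and
\[
B=\int_0^1W''\big(\tilde Y^\e+\sigma\Lambda_\e U^\e+(1-\sigma)\Lambda_\e\hat U\big)d\sigma.
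\]
Here $|B-A_\e|+|B_t|\le C(\e+\delta_2)$. Lemma \ref{lin} and \eqref{Fk} with $k=0,1$ bound $\|\Lambda_\e(U^\e-\hat U)\|$. Since $\|\Lambda_\e\hat U-\Lambda_0U^0\|\le C\e^{1/2}e^{-\kappa t}$, we obtain \eqref{err}.

\emph{Step 3. Proof of (ii).} We work with jets at $t=0$, to which Step 1 applies without change. Let $\delta=\|\Lambda_0U^0_0\|_{H^8}$. The limit equations give $\|\Lambda_0U_k^0\|_{H^{8-k}}\le C\delta$ for $k\le6$. Thus
\[
b_5\le C\delta,\qquad\|\Lambda_\e\hat U_6\|\le C\delta,\qquad|\Lambda_\e\hat U_k|_0\le C\delta\quad(k\le5).
\]
Let $\mathbf U^\e$ be the compatible jet with last entry $\hat U_6$, given by Lemma \ref{jets}(b). Its size is at most $C\delta$. Put $d_k=\|\Lambda_\e(U_k^\e-\hat U_k)\|$, so that $d_6=0$. We claim that
\[
\|\cN_k(\Lambda_\e\mathbf U^\e)-\cN_k(\Lambda_\e\hat{\mathbf U})\|\le C(\e+\delta)\sum_{i\le5}d_i,\qquad k\le5.
\]
This is clear for $k=0$. For $k\ge1$, $\cN_k$ is the sum of $(W''(\tilde Y^\e+Y_0)-A)Y_k$ and terms \eqref{faa} with $\sum k_i=k$. In each term replace the entries of $\mathbf U^\e$ by those of $\hat{\mathbf U}$ one at a time, beginning with the entry of highest order. Each difference is then multiplied only by entries of $\Lambda_\e\hat{\mathbf U}$ and by entries of $\Lambda_\e\mathbf U^\e$ of order at most two. All of these are at most $C\delta$ in $L^\infty$, which proves the claim.

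Subtract the $k$-th derivative of \eqref{cons} from \eqref{jet}. Lemma \ref{ell} with $m=0$ and \eqref{Fk} give
\[
d_k\le Cd_{k+1}+C(\e+\delta)\sum_{i\le5}d_i+C\e^{1/2},\qquad k\le5.
\]
Descending from $k=5$ and absorbing the sum, we get $d_0\le C\e^{1/2}$. This gives the required data. Estimate \eqref{rate} follows from \eqref{err}, Theorem \ref{thm4} and $\phi^\e-\phi^0=-G(n^\e-n^0)$.

\emph{Step 4. Proof of (iii).} The function $\bar S$ is a nonconstant solution of $\dv(\bar n\nabla\bar S)=0$. By Hopf's lemma, $\bar u\ne0$ at some point of $\Gamma$. By \eqref{bern}, there are $\beta>0$ and a nonempty open set $\Gamma'\subset\Gamma$ on which $n_b-\bar n\ge4\beta$.

For all $t$ we have $n^\e=n_b$ on $\Gamma$, $|\nabla n^\e|\le C/\e$ and $|n^0-\bar n|\le C\delta_2$. If $\delta_2$ and $c_0$ are small, it follows that $n^\e-n^0\ge\beta$ on $\{y\in\Gamma',\ r\le c_0\e\}$. This set has measure at least $\e/C$.
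\end{proof}

\section{Appendix}

Here we prove Lemma \ref{ell}.

\emph{Step 1. Solvability.} The operator $L_\e:\cH_\e\to\cH_\e'$ is the sum of a coercive operator and the compact map $U\mapsto(s/\tau,0)$. So it is Fredholm of index zero. Testing $L_\e U=\Lambda^*F$ with $U$ gives
\begin{equation}\label{gard}
\|\Lambda U\|\le C(\|F\|+\|s\|).
\end{equation}
Suppose that the bound $\|\Lambda U\|\le C\|F\|$ does not hold uniformly for small $\e\ge0$. Then there are solutions with $\e_i\to0$, $\|\Lambda_{\e_i}U_i\|=1$ and $\|F_i\|\to0$. A weak limit $U\in\cH_0$ solves $L_0U=0$, so $U=0$ by (H). Hence $\|s_i\|\to0$, which contradicts \eqref{gard}. This proves unique solvability and the case $m=0$.

\emph{Step 2. Conormal derivatives.} Let $Z=b\cdot\nabla$ be tangent to $\Gamma$. For any vector field $\Phi$,
\[
(Z+\dv b)\dv\Phi=\dv\big(Z\Phi+(\dv b)\Phi-\Phi\cdot\nabla b\big).
\]
Consequently $(Z+\dv b)\Lambda^*=\Lambda^*(Z+B_1)$ and $Z\Lambda=\Lambda Z+B_2\Lambda$, with smooth matrices $B_1,B_2$ independent of $\e$. Apply these identities repeatedly to $\Lambda^*(A\Lambda U)=\Lambda^*(F-\cP U)$. We obtain
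\begin{equation}\label{comm}
\Lambda^*(A\Lambda Z^\alpha U)=\Lambda^*F_\alpha.
\end{equation}
Here $F_\alpha$ is a linear combination of $Z^\beta(F-\cP U)$ with $|\beta|\le|\alpha|$ and of $Z^\beta\Lambda U$ with $|\beta|<|\alpha|$. Its coefficients are bounded in every norm $|\cdot|_m$. Coercivity, \eqref{gain} and induction give
\begin{equation}\label{con}
\|\Lambda U\|_m\le C_m\|F\|_m.
\end{equation}
Each step, including the fact that $Z^\alpha U\in\cH_\e$, is justified by difference quotients along the flow of $Z$. This flow preserves $\Omega$ and $\cH_\e$.

\emph{Step 3. The maximum norm.} We claim that if $U\in\cH_\e$ solves $\Lambda^*(A\Lambda U)=\Lambda^*F$, then
\begin{equation}\label{inf}
|\Lambda U|_0\le CR,\qquad R=|F|_0+\|F\|_3+\|\Lambda U\|_3.
\end{equation}
Applying this to \eqref{comm}, and using \eqref{con}, \eqref{gain} and induction on $|\alpha|$, gives $[\Lambda U]_m\le C_m[F]_m$.

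On $\{r\ge r_0/2\}$, \eqref{inf} is the Sobolev inequality. So we work in $\{r\le r_0\}$. The tangential components of $\nabla s$ and $\e\nabla\rho$ are bounded by $CR$, by \eqref{sob} with $m=2$ applied to $Z_is$ and $\e Z_i\rho$.

Put $\Phi=A\Lambda U-F$, and let a subscript $N$ denote the normal component. We have $\|\Phi\|_3\le CR$. The equations $\dv\Phi^2=0$ and $\Phi^0=\e\dv\Phi^1$ take the form
\begin{equation}\label{ode}
\partial_r\Phi^2_N=f_2,\qquad\Phi^0=\e\partial_r\Phi^1_N+\e f_1,
\end{equation}
where $f_1,f_2$ contain only $\Phi$ and its first tangential derivatives. Since $H^2(\Gamma)\subset L^\infty(\Gamma)$, we have $\sup_y\int_0^{r_0}(f_1^2+f_2^2)\,dr\le CR^2$. Integrating from $r=r_0$ gives $|\Phi_N^2|\le CR$.

Write $Y^a=(n,\pi,u)$. Since $\Phi^2=n\nabla s+\rho u-F^2$, we have shown that
\[
|\Lambda U-\Xi|\le CR,\qquad\Xi=\big(\rho,\ \e\rho_rN,\ -(\rho u_N/n)N\big).
\]
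The matrix $A$ is uniformly positive definite. Taking the product of $\Phi$ with $\Xi$, and using the bound on $\Phi_N^2$, we get
\begin{equation}\label{pt}
\Phi^0\rho+\Phi_N^1\,\e\rho_r\ge c_0|\Xi|^2-CR^2,\qquad|\Phi|\le C(|\Xi|+R).
\end{equation}
If $\e=0$, then $\Phi^0=0$, and \eqref{pt} proves \eqref{inf}.

Let $\e>0$. Fix $y$ outside a null set, and fix $r_1\in[0,r_0]$. Put $\varphi=e^{-\mu|r-r_1|/\e}$ with $\mu>0$ small and fixed. Multiply the second equation of \eqref{ode} by $\rho\varphi$ and integrate over $(0,r_0)$. The boundary term at $0$ vanishes, and the one at $r_0$ is at most $C\e R^2$. Since $\e|\varphi_r|\le\mu\varphi$, \eqref{pt} gives
\[
c_0\int|\Xi|^2\varphi\,dr\le C\mu\int|\Xi|^2\varphi\,dr+C_\mu\e R^2.
\]
Hence $\int|\Xi|^2\varphi\,dr\le C\e R^2$. By \eqref{ode} and \eqref{pt}, both $v=\rho$ and $v=\Phi_N^1$ therefore satisfy
\[
\frac1\e\int_{\{|r-r_1|<\e\}\cap(0,r_0)}\big(v^2+\e^2v_r^2\big)dr\le CR^2.
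\]
The one-dimensional Sobolev inequality on the scale $\e$ gives $|\rho|+|\Phi_N^1|\le CR$ at $r_1$. By \eqref{hess},
\[
\Phi_N^1=\frac1{2n}\Big(\e\rho_r-\frac{\rho\pi_N}n\Big)-F_N^1,
\]
so $|\e\rho_r|\le CR$ as well. This proves \eqref{inf}.

\emph{Step 4. Full regularity for $\e=0$.} Put $\check F=F-\cP U$. The first equation gives $\rho=(\check F^0-\bar u\cdot\nabla s)/h'(\bar n)$. The second becomes
\[
\dv\big(\bar n(I-c(\bar n)^{-2}\bar u\otimes\bar u)\nabla s\big)=\dv\big(\check F^2-\check F^0\bar u/h'(\bar n)\big).
\]
This is a uniformly elliptic Dirichlet problem with smooth coefficients. Hence $\|\Lambda_0U\|_{H^m}\le C_m(\|F\|_{H^m}+\|\Lambda_0U\|_{H^{m-1}})$ for $m\ge1$, and induction finishes the proof.\qed

\end{document}
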